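\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Wn}{W^{n,\infty}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of the Dacorogna-Moser construction on $\R^d$ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\begin{center}
\large\textbf{Abstract}
\end{center}
Chaintron and Picco recently showed that a strictly asymptotically log-concave measure $\mu$ on $\R^d$ can be transported to a perturbation $(1+\varphi)\cdot\mu$ by a map whose distance to the identity in $\Wn$ is controlled by the $\Wn$ norm of $\varphi$. Their proof goes through short- and long-time estimates for a diffusion semigroup. We give a short deterministic proof, with a dimension-free constant and one derivative fewer on $\log\mu$. A single two-point maximum principle bounds all the required derivatives of a resolvent, and Moser's flow is run directly from this resolvent. The only result quoted from PDE theory is interior regularity for elliptic equations with smooth coefficients.
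\end{abstract}

\section{Introduction} \label{sec:intro}

A regular map that carries one probability measure to another lets one transfer functional inequalities between them, and it provides competitors in variational problems with constraints on densities. The second use appears in Brenier's work on incompressible fluids \cite{Bre99} and in the study of geodesics in the space of couplings by Chaintron and Picco \cite{CP26}. There, the map must be close to the identity when the two measures are close.

On compact manifolds and bounded domains, such maps come from the method of Moser \cite{Mos65} and Dacorogna and Moser \cite{DM90}: interpolate linearly between the densities, find a velocity field for this interpolation, and follow its flow. To go from $\mu=e^{-V}\d x$ to $(1+\varphi)\cdot\mu$ on $\R^d$, the natural velocity is $-\nabla\psi/(1+s\varphi)$, $s\in[0,1]$, where
\begin{equation} \label{eq:poisson}
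\Delta\psi-\nabla V\cdot\nabla\psi=\varphi .
\end{equation}
The difficulty is to bound this velocity and its derivatives on the whole space. In \cite{CP26}, this is done under a condition on the \emph{weak semiconvexity profile}
\[
\kappa_V(r):=\inf_{|x-y|=r}\frac{\langle\nabla V(x)-\nabla V(y),x-y\rangle}{r^2},\qquad r>0 .
\]

\begin{defn}[Strict asymptotic log-concavity]
A measure $e^{-V}\d x$, with $V\in C^1(\R^d)$, is strictly asymptotically log-concave when $\liminf_{r\to+\infty}\kappa_V(r)>0$.
\end{defn}

The purpose of this note is to give a simpler proof of the following result, which is \cite[Theorem 1.2]{CP26} under a slightly weaker hypothesis.

\begin{thm}[Dacorogna-Moser construction on $\R^d$] \label{thm:main}
Let $n\ge1$ and $M,\delta>0$. Let $\mu=e^{-V}\d x$ be strictly asymptotically log-concave, with $\nabla^jV$ Lipschitz for $1\le j\le n$. For every $\varphi\in\Wn(\R^d,\R)$ with
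\[
\int_{\R^d}\varphi\,\d\mu=0,\qquad \|\varphi\|_{\Wn}\le M,\qquad \varphi\ge-1+\delta,
\]
there is a bijection $T:\R^d\to\R^d$ such that $T_\#\mu=(1+\varphi)\cdot\mu$, both $T-\Id$ and $T^{-1}-\Id$ belong to $\Wn(\R^d,\R^d)$, and
\begin{equation} \label{eq:main}
\|T-\Id\|_{\Wn}+\|T^{-1}-\Id\|_{\Wn}\le C\|\varphi\|_{\Wn}.
\end{equation}
The constant $C$ depends only on $n$, $M$, $\delta$, $\kappa_V$ and the Lipschitz constants of $\nabla V,\dots,\nabla^nV$.
\end{thm}

\begin{rmk}[Hypotheses and constants]
In \cite{CP26}, $\nabla^{n+1}V$ is also assumed to be Lipschitz. With the operator norms of Subsection \ref{sec:notations}, our constant does not depend on $d$.
\end{rmk}

The proof in \cite{CP26} writes the solution of \eqref{eq:poisson} as a time integral of the diffusion semigroup. It uses parabolic regularity theory, the Feynman-Kac and It\^o formulas, a long-time coupling estimate \cite{EZ19} and a short-time gradient estimate \cite{PW06}, in an induction that tracks both time regimes. It also uses a Poincar\'e inequality, obtained from a Lipschitz transport of the Gaussian onto $\mu$.

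We use none of these tools, and we do not need to solve \eqref{eq:poisson}. Write $L=\Delta-\nabla V\cdot\nabla$ and consider instead the equation $\lambda u-Lu=\varphi$ with $\lambda>0$. It has a bounded solution for elementary reasons. The maximum principle gives $\|\nabla w\|_\infty\le K\|Lw\|_\infty$ for every bounded $w$, and this one inequality, applied to $u$ and then to its derivatives, yields all the estimates uniformly in $\lambda$. The flow of $\nabla u$, divided by the interpolating density, carries $(1+\lambda u)\cdot\mu$ exactly onto $(1+\varphi)\cdot\mu$. As $\lambda\to0$, the function $\lambda u$ tends to a constant, and conservation of mass forces this constant to be zero.

\subsection{Literature review}

We indicate here where the ingredients of the proof come from.

\paragraph{Transport maps.}
The flow construction is that of \cite{Mos65,DM90}, and its use in the present setting is due to \cite{CP26}, which contains the only earlier proof of the theorem that we know of. A different construction, by time reversal of the Langevin dynamics, was introduced by Kim and Milman \cite{KM12}. Conforti and Eichinger \cite{CE25} showed by coupling that it gives bi-Lipschitz maps between an asymptotically log-concave measure with bounded $\nabla^2V$ and its log-Lipschitz perturbations. Their theorem concerns Lipschitz constants and does not contain \eqref{eq:main}.

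\paragraph{Coupling and doubling of variables.}
We claim no novelty for the gradient estimate, Proposition \ref{prop:gradient}. Comparison with a one-dimensional equation is classical in the theory of reflection coupling \cite{LR86,CW97,Ebe16}, and Wu \cite{Wu09} proved gradient bounds of this type for Poisson equations. The proof we give is the doubling of variables of Ishii and Lions \cite{IL90}, which for smooth functions is plain calculus; see also Andrews and Clutterbuck \cite{AC11}. Porretta and Priola \cite{PP13} explained that it is the analytic counterpart of coupling, and Porretta \cite{Por22} applied it to confining drifts.

\paragraph{Resolvents and higher derivatives.}
Lipschitz bounds that are uniform in $\lambda$, followed by the limit $\lambda\to0$, are a standard approach to ergodic Hamilton-Jacobi equations; for Ornstein-Uhlenbeck drifts, see \cite{FIL06,CLN17}. Iterating a first-order bound on the differentiated equation is done in \cite{DGV17} for Stein equations and in \cite{CP26} for the parabolic equation. Our contribution is to combine these ideas at the level of the resolvent, and to build the transport there, so that the whole proof needs one a priori estimate and one passage to the limit.

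\subsection{Notations} \label{sec:notations}

\begin{itemize}
\item For a potential $U$, we set $L_Uw:=\Delta w-\nabla U\cdot\nabla w=e^{U}\nabla\cdot(e^{-U}\nabla w)$.
\item Given unit vectors $e_1,\dots,e_k$ and $J\subseteq I:=\{1,\dots,k\}$, we write $\partial_J:=\prod_{i\in J}\partial_{e_i}$.
\item Derivatives are measured in operator norm: $\|\nabla^kF\|_\infty$ is the supremum of $\|\partial_IF\|_\infty$ over all unit vectors $e_1,\dots,e_k$, and $\|F\|_{\Wn}:=\max_{0\le k\le n}\|\nabla^kF\|_\infty$. Lipschitz constants refer to the same norms. The other usual conventions differ by factors depending on $d$ and $n$.
\end{itemize}

\section{Statement of the main results} \label{sec:statements}

Theorem \ref{thm:main} will follow from two estimates for smooth potentials, which we shall apply to mollifications of $V$.

\begin{assumption} \label{ass}
The potential $U$ belongs to $C^\infty(\R^d)$ and, for some $\alpha>0$, $\beta\ge0$ and $\Lambda\ge1$,
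\begin{enumerate}[label=(\roman*)]
\item $\langle\nabla U(x)-\nabla U(y),x-y\rangle\ge\alpha|x-y|^2-\beta|x-y|$ for all $x,y\in\R^d$;
\item $\|\nabla^jU\|_\infty\le\Lambda$ for $2\le j\le n+1$.
\end{enumerate}
\end{assumption}

By (i), $U$ grows at least quadratically, so that $e^{-U}$ is integrable.

\begin{prop}[Gradient estimate] \label{prop:gradient}
Under Assumption \ref{ass}(i), every bounded $w\in C^2(\R^d)$ satisfies
\[
\|\nabla w\|_\infty\le K\|L_Uw\|_\infty,\qquad K:=2\int_0^\infty e^{\beta t-2\alpha t^2}\,\d t .
\]
\end{prop}

The size of $w$ does not enter this bound. This is why the next estimate is uniform in $\lambda$, although $u$ may be of size $1/\lambda$.

\begin{prop}[Resolvent estimates] \label{prop:resolvent}
Under Assumption \ref{ass}, for every $f\in C^\infty\cap\Wn(\R^d)$ and $\lambda\in(0,1]$, there is $u\in C^\infty(\R^d)$ such that
\[
\lambda u-L_Uu=f,\qquad \inf f\le\lambda u\le\sup f,\qquad \|\nabla u\|_{\Wn}\le C_0\|f\|_{\Wn},
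\]
where $C_0$ depends only on $n$, $K$ and $\Lambda$.
\end{prop}

\section{Proofs}

\subsection{The elliptic estimates}

\begin{proof}[Proof of the gradient estimate (Proposition \ref{prop:gradient})]
For $r\ge0$, set
\[
g(r):=\int_0^\infty e^{(\beta-\alpha r)t-2\alpha t^2}\,\d t,\qquad \omega(r):=\int_0^r g(s)\,\d s .
\]
Then $0<g\le K/2$ and
\begin{equation} \label{eq:ode}
4g'(r)+(\beta-\alpha r)g(r)=\int_0^\infty\partial_t\big(e^{(\beta-\alpha r)t-2\alpha t^2}\big)\,\d t=-1 .
\end{equation}
By homogeneity, it is enough to show that $\|L_Uw\|_\infty<1/2$ implies $w(x)-w(y)\le\omega(|x-y|)$ for all $x,y$, since this gives $\|\nabla w\|_\infty\le K/2$.

Suppose that the inequality fails for some pair of points, and put $p:=w-\varepsilon|\cdot|^2$ and $q:=w+\varepsilon|\cdot|^2$. For all small $\varepsilon>0$, the function
\[
\Phi(x,y):=p(x)-q(y)-\omega(|x-y|)
\]
is positive somewhere. It is nonpositive on the diagonal and tends to $-\infty$ at infinity, so it attains its maximum at a point $(x,y)$ with $r:=|x-y|>0$. Choose an orthonormal basis with $e_1=(x-y)/r$. The first-order conditions read $\nabla p(x)=\nabla q(y)=g(r)e_1$. The second-order conditions, in the directions $(e_1,-e_1)$ and $(e_i,e_i)$ for $i\ge2$, read
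\[
\partial_{e_1}^2p(x)-\partial_{e_1}^2q(y)\le4g'(r),\qquad \partial_{e_i}^2p(x)-\partial_{e_i}^2q(y)\le0 .
\]
Summing them and using Assumption \ref{ass}(i) and \eqref{eq:ode}, we get
\[
L_Up(x)-L_Uq(y)\le4g'(r)-g(r)\langle\nabla U(x)-\nabla U(y),e_1\rangle\le-1 .
\]
On the other hand, Assumption \ref{ass}(i) shows that $L_U|\cdot|^2(z)=2d-2\langle\nabla U(z),z\rangle$ is bounded above by some $B<+\infty$. Hence
\[
L_Up(x)-L_Uq(y)\ge-2\|L_Uw\|_\infty-2\varepsilon B .
\]
The right-hand side exceeds $-1$ for small $\varepsilon$, a contradiction.
\end{proof}

\begin{proof}[Proof of the resolvent estimates (Proposition \ref{prop:resolvent})]
We first construct $u$ and then bound its derivatives.

\paragraph{Existence.}
By the Riesz representation theorem, the functional
\[
u\mapsto\int_{\R^d}\Big(|\nabla u|^2+\lambda\big(u-f/\lambda\big)^2\Big)e^{-U}\d x
\]
has a unique minimizer in the Hilbert space $\{u\in H^1_{\mathrm{loc}}:\ u,\nabla u\in L^2(e^{-U}\d x)\}$, and this minimizer solves $\lambda u-L_Uu=f$ weakly. Truncating $u$ at the levels $\inf f/\lambda$ and $\sup f/\lambda$ increases neither term of the functional, so $\inf f\le\lambda u\le\sup f$ by uniqueness. Finally, an $H^1_{\mathrm{loc}}$ weak solution of a linear, locally uniformly elliptic equation with smooth coefficients and smooth right-hand side is smooth \cite[Section 6.3.1, Theorem 3]{Eva10}.

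\paragraph{Derivatives.}
Let $m_k:=\max_{1\le j\le k}\|\nabla^ju\|_\infty$. Since $u$ is bounded and $|L_Uu|=|\lambda u-f|\le2\|f\|_\infty$, Proposition \ref{prop:gradient} gives $m_1\le2K\|f\|_\infty$. Suppose that $m_k<+\infty$ for some $1\le k\le n$. Differentiating the equation along unit vectors $e_1,\dots,e_k$ gives
\[
L_U\partial_Iu=\lambda\,\partial_Iu-\partial_If+\sum_{\emptyset\ne J\subseteq I}\nabla\partial_JU\cdot\nabla\partial_{I\setminus J}u .
\]
Each of the $2^k-1$ terms of the sum is bounded by $\Lambda m_k$, and $|\partial_Iu|\le m_k$. Proposition \ref{prop:gradient} therefore applies to $w=\partial_Iu$ and yields
\[
\|\nabla^{k+1}u\|_\infty\le K\big(\|f\|_{\Wn}+2^k\Lambda m_k\big).
\]
By induction, $\|\nabla u\|_{\Wn}=m_{n+1}\le C_0\|f\|_{\Wn}$.
\end{proof}

\subsection{The transport map} \label{sec:transport}

\begin{proof}[Proof of the Dacorogna-Moser construction (Theorem \ref{thm:main})]
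Let $\Lambda\ge1$ bound the Lipschitz constants of $\nabla V,\dots,\nabla^nV$, and choose $\alpha,R>0$ with $\kappa_V\ge\alpha$ on $[R,+\infty)$. Since $\kappa_V\ge-\Lambda$ everywhere, $V$ satisfies the inequality in Assumption \ref{ass}(i) with $\beta:=(\alpha+\Lambda)R$. Below, $C$ denotes constants that depend only on $n,M,\delta,\alpha,\beta,\Lambda$.

For $\lambda\in(0,1]$, let $V_\lambda$ and $\varphi_\lambda$ be the standard mollifications of $V$ and $\varphi$ at scale $\lambda$. They are averages of translates, so $V_\lambda$ satisfies Assumption \ref{ass} with the same constants, $\|\varphi_\lambda\|_{\Wn}\le\|\varphi\|_{\Wn}$ and $\varphi_\lambda\ge-1+\delta$. Let $u_\lambda$ be given by Proposition \ref{prop:resolvent} for $U=V_\lambda$ and $f=\varphi_\lambda$.

\paragraph{The flow.}
For $s\in[0,1]$, define
\[
\rho_s:=1+(1-s)\lambda u_\lambda+s\varphi_\lambda,\qquad v_s:=\frac{\nabla u_\lambda}{\rho_s},\qquad \sigma_s:=\rho_se^{-V_\lambda}.
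\]
Proposition \ref{prop:resolvent} gives $\rho_s\ge\delta$ and $\|\rho_s\|_{\Wn}\le C$. By the product and chain rules,
\begin{equation} \label{eq:velocity}
\|v_s\|_{\Wn}\le C\|\varphi\|_{\Wn}\le CM .
\end{equation}
The field $v$ is smooth, bounded and Lipschitz in space, so it generates smooth diffeomorphisms $X_s$ with $\partial_sX_s=v_s\circ X_s$ and $X_0=\Id$. Moreover,
\[
\partial_s\sigma_s+\nabla\cdot(\sigma_sv_s)=\big(\varphi_\lambda-\lambda u_\lambda+L_{V_\lambda}u_\lambda\big)e^{-V_\lambda}=0 .
\]
Together with Liouville's formula $\partial_s\det\nabla X_s=(\nabla\cdot v_s)(X_s)\det\nabla X_s$, this shows that $\sigma_s(X_s)\det\nabla X_s$ does not depend on $s$. Setting $T_\lambda:=X_1$ and changing variables, we obtain
\begin{equation} \label{eq:push}
\int_{\R^d}(\chi\circ T_\lambda)\,(1+\lambda u_\lambda)\,e^{-V_\lambda}\d x=\int_{\R^d}\chi\,(1+\varphi_\lambda)\,e^{-V_\lambda}\d x,\qquad\forall\chi\in C_c(\R^d).
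\end{equation}

\paragraph{Bounds on the flow.}
For $1\le|I|=k\le n$, the chain rule gives
\begin{equation} \label{eq:chain}
\partial_s\partial_IX_s=\partial_I(v_s\circ X_s)=\sum_{\pi}(\nabla^{|\pi|}v_s)(X_s)\big[\partial_JX_s:J\in\pi\big],
\end{equation}
where $\pi$ runs over the partitions of $I$. The partition with one block contributes $\nabla v_s(X_s)\,\partial_IX_s$, and the others involve only derivatives of $X_s$ of orders $1,\dots,k-1$. By \eqref{eq:velocity}, Gronwall's lemma and induction on $k$, we get $\|\nabla^kX_s\|_\infty\le C$ for $1\le k\le n$ and $s\in[0,1]$. Inserting this in \eqref{eq:chain} gives $\|v_s\circ X_s\|_{\Wn}\le C\|v_s\|_{\Wn}$, whence
\[
\|T_\lambda-\Id\|_{\Wn}\le\int_0^1\|v_s\circ X_s\|_{\Wn}\,\d s\le C\|\varphi\|_{\Wn}.
\]
The same bound holds for $T_\lambda^{-1}$, which is the time-one map of the field $-v_{1-s}$.

\paragraph{Passing to the limit.}
The maps $T_\lambda-\Id$ and $T_\lambda^{-1}-\Id$ are uniformly bounded and uniformly Lipschitz. Also, $|\lambda u_\lambda|\le M$ and $|\nabla(\lambda u_\lambda)|\le C\lambda$. By the Arzel\`a-Ascoli theorem, along a sequence $\lambda\to0$ we have
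\[
T_\lambda\to T,\qquad T_\lambda^{-1}\to S,\qquad \lambda u_\lambda\to c
\]
locally uniformly, where $c$ is a constant. Then $S\circ T=T\circ S=\Id$, and \eqref{eq:main} follows from the weak-$\star$ lower semicontinuity of the $L^\infty$ norm. For fixed $\chi$, both integrands in \eqref{eq:push} are supported in a fixed ball and converge uniformly. Therefore
\[
(1+c)\,T_\#\mu=(1+\varphi)\cdot\mu .
\]
Comparing total masses and using $\int\varphi\,\d\mu=0$ gives $c=0$, which completes the proof.
\end{proof}

\begin{rmk}[The Poisson equation]
Along a further subsequence, $u_\lambda(0)-u_\lambda$ converges in $C^1_{\mathrm{loc}}$ to a function $\psi$ with $\|\nabla\psi\|_{\Wn}\le C_0\|\varphi\|_{\Wn}$. Since $c=0$, it solves \eqref{eq:poisson} weakly. The uniformly Lipschitz fields $v_s$ then converge locally uniformly to $-\nabla\psi/(1+s\varphi)$, so $T$ is the same map as in \cite{CP26}. We do not recover the parabolic estimates of \cite[Proposition 2.1(i)]{CP26}, which Theorem \ref{thm:main} does not require.
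\end{rmk}

\appendix
\section{Appendix: an explicit vector field in fixed dimension}

This appendix is not used above. It shows that, if $C$ is allowed to depend on $d$, both propositions can be replaced by Bogovski\u{\i}'s classical formula \cite{Bog79} for the divergence equation.

Let $U$ satisfy Assumption \ref{ass}, translated so that it is minimal at $0$, and let $f\in C^\infty\cap\Wn$ satisfy $\int fe^{-U}\d x=0$. Fix a smooth probability density $\eta$ supported in the unit ball, write $\hat h:=h/|h|$, and set
\[
\xi(x):=\int_{\R^d}\int_0^\infty\eta(x-h)\,\hat h\,f(x+\tau\hat h)\,e^{U(x)-U(x+\tau\hat h)}\Big(1+\frac{\tau}{|h|}\Big)^{d-1}\d\tau\,\d h .
\]
When $|x-h|\le1$, we have $|\nabla U(x-h)|\le\Lambda$, so Assumption \ref{ass}(i) at the points $x+\tau\hat h$ and $x-h$ gives $\partial_\tau U(x+\tau\hat h)\ge\alpha\tau-\beta-\Lambda$. By Assumption \ref{ass}(ii), the $x$-derivatives of $U(x)-U(x+\tau\hat h)$ of orders $1,\dots,n$ are bounded by $\Lambda\tau$. Hence the $x$-derivatives of the integrand up to order $n$ are bounded by
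\[
C_{d,n,\Lambda}\,\|f\|_{\Wn}\,(1+\tau)^{n+d-1}e^{(\beta+\Lambda)\tau-\alpha\tau^2/2}\,\big(1+|h|^{1-d}\big)\mathbf 1_{|x-h|\le1}.
\]
The integral of this bound in $(\tau,h)$ is bounded uniformly in $x$. Thus $\xi\in C^n$ and $\|\xi\|_{\Wn}\le C_1\|f\|_{\Wn}$, with $C_1$ depending on $d,n,\alpha,\beta,\Lambda$. For $\chi\in C_c^\infty(\R^d)$, the change of variables $z=x-h$, $y=x+\tau\hat h$, $t=|h|/(|h|+\tau)$ gives
\begin{align*}
\int\nabla\chi\cdot\xi\,e^{-U}\d x
&=\iint\int_0^1\nabla\chi\big(z+t(y-z)\big)\cdot(y-z)\,\d t\ \eta(z)f(y)e^{-U(y)}\,\d z\,\d y\\
&=\int\chi fe^{-U}\d y ,
\end{align*}
that is, $-\nabla\cdot(e^{-U}\xi)=fe^{-U}$. Now take $U=V_\lambda$ and $f=\varphi_\lambda-c_\lambda$, where $c_\lambda$ is the mean of $\varphi_\lambda$ for the weight $e^{-V_\lambda}$. The argument of Subsection \ref{sec:transport} then applies with $c_\lambda$ and $\xi$ in place of $\lambda u_\lambda$ and $\nabla u_\lambda$, the flow being of class $C^n$.

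\end{document}
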